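\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Flicker}{\mathsf{Flicker}}
\newcommand{\Loss}{\mathsf{Loss}}
\newcommand{\Drain}{\mathsf{Drain}}

\begin{document}
\title{Sharp bounds for the extinction time of the contact process\\ on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

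\begin{abstract}
We study the extinction time of the contact process on a connected graph with $n$ vertices, for any infection rate above the critical rate of $\Z$. We show that its expectation is at least $e^{cn}$, where $c>0$ depends only on the rate. This removes the logarithmic correction from a theorem of Schapira and Valesin, and the bounded degree assumption from a theorem of Mountford, Mourrat, Valesin and Yao. We also show that, up to a factor $e^{O(n)}$, the expected extinction time equals the product of the degrees. Together, these results give the order of its logarithm on every connected graph, and its exact asymptotics when the geometric mean of the degrees tends to infinity.
\end{abstract}

\section{Introduction}

Let $G$ be a graph with vertex set $V$, and let $\lambda>0$. In the \textit{contact process} $(\xi_t)_{t\ge0}$ on $G$, each vertex is either healthy (state 0) or infected (state 1). An infected vertex recovers at rate 1, and infects each of its neighbors at rate $\lambda$. The generator is thus
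\begin{equation*}
\cL f(\xi)=\sum_{y\in V}\Big(\xi(y)+\lambda(1-\xi(y))\sum_{x\sim y}\xi(x)\Big)\big(f(\xi^{(y)})-f(\xi)\big),\qquad \xi\in\{0,1\}^V,
\end{equation*}
where $\xi^{(y)}$ is obtained from $\xi$ by changing the state of $y$. We write $(\xi^A_t)$ for the process whose initial set of infected vertices is $A$, and $\underline 0$ for the configuration with no infection. The critical rate for survival on the integer line is denoted by $\lambda_c(\Z)$. Background can be found in \cite{Lig85,Lig99}.

When $G$ is finite the infection always disappears, and its strength is measured by the \textit{extinction time}
$$\tau_G=\inf\{t:\xi^V_t=\underline 0\}.$$
On a line segment, $\tau_G$ is logarithmic in the number of vertices if $\lambda<\lambda_c(\Z)$, at most polynomial if $\lambda=\lambda_c(\Z)$, and exponential if $\lambda>\lambda_c(\Z)$ \cite{DL,DST,DS}. Exponential extinction times have since been found on many other families, such as regular trees \cite{CMMV}, percolation clusters \cite{SV2}, the configuration model \cite{MMVY,BNNS} and random intersection graphs \cite{KSV}. When typical degrees diverge, the growth can be faster than exponential; see \cite{Can} for random geometric graphs and \cite{CD} for Erd\H os--R\'enyi graphs.

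Less is known if nothing is assumed about the geometry. To our knowledge, the best general lower bounds are the following, due respectively to Mountford, Mourrat, Valesin and Yao, and to Schapira and Valesin.

\begin{theorem}\label{thm:old}
Let $\lambda>\lambda_c(\Z)$, and let $G$ be a connected graph with $n\ge2$ vertices.
\begin{itemize}
\item[(i)] \cite{MMVY} If all degrees are at most $d$, then $\E[\tau_G]\ge e^{cn}$, with $c=c(\lambda,d)>0$.
\item[(ii)] \cite{SV} For every $\varepsilon>0$, $\E[\tau_G]\ge\exp\{cn/(\log n)^{1+\varepsilon}\}$, with $c=c(\lambda,\varepsilon)>0$.
\end{itemize}
\end{theorem}

We prove that neither the bound on the degrees nor the logarithmic correction is needed, and we determine how much large degrees contribute. Let $d_x$ be the degree of the vertex $x$ in $G$.

\begin{theorem}\label{thm:main}
Let $\lambda>\lambda_c(\Z)$. There are constants $c,C>0$, depending only on $\lambda$, such that every connected graph $G$ with $n\ge2$ vertices satisfies
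\begin{equation}\label{eq:main1}
\E[\tau_G]\ge e^{cn}
\end{equation}
and
\begin{equation}\label{eq:main2}
e^{-Cn}\prod_{x\in V}d_x\;\le\;\E[\tau_G]\;\le\;e^{Cn}\prod_{x\in V}d_x.
\end{equation}
Moreover, if $t_G=\max\{e^{cn},\,e^{-Cn}\prod_x d_x\}$, then
\begin{equation}\label{eq:main3}
\P\big[\xi^A_{t_G}\ne\underline0\big]\ge c\qquad\text{for all non-empty }A\subseteq V.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\lambda>\lambda_c(\Z)$. There are $c',C'>0$ such that, for every connected graph $G$ with at least two vertices,
$$c'\sum_{x\in V}\log(1+d_x)\;\le\;\log\E[\tau_G]\;\le\;C'\sum_{x\in V}\log(1+d_x).$$
Along any sequence of connected graphs for which $\frac1{|V|}\sum_x\log d_x\to\infty$,
$$\frac{\log\tau_G}{\sum_x\log d_x}\longrightarrow1\qquad\text{in probability}.$$
\end{corollary}

For example, $\log\E[\tau_G]$ is of order $n$ on all trees, and equals $n\log d+O(n)$ on all connected $d$-regular graphs, whatever their girth or expansion. Lower bounds of the second kind were obtained in \cite{CD} for random graphs by using their expansion; that method also allows small infection rates, which ours does not. Line segments show that \eqref{eq:main1} fails for $\lambda\le\lambda_c(\Z)$. The upper bound in \eqref{eq:main2} is elementary and essentially known (see Lemma \ref{lem:upper}), so what is new are the lower bounds. We do not know whether the one in \eqref{eq:main2} holds for every $\lambda>0$.

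We now describe the proof. Schapira and Valesin split a spanning tree into vertex-disjoint subtrees and lose a power of $n$ for each of them, which is the source of their logarithm. We take from \cite{SV} the use of segments and stars as reservoirs of infection, but we do not argue by induction. We cut the walk around a spanning tree into stretches that span subtrees of bounded size. This gives a one-dimensional chain of blocks, to which we apply a contour argument, in the spirit of oriented percolation \cite{Dur}. The difficulty is that a vertex may belong to arbitrarily many blocks, so the dependence between blocks has unbounded range. What compensates for this is that a vertex shared by $j$ infected blocks receives infection from all of them, so that keeping it healthy has a cost proportional to $j$. This leads to \eqref{eq:main1}.

For \eqref{eq:main2}, we note that a contour crossing the chain gives, for each vertex $x$, the approximate location of a time at which $x$ recovers and then stays healthy for a while. We show that prescribing these times costs a factor of order $1/d_x$ per vertex. This cost must then be multiplied by the cost of the contour, and H\"older's inequality would spoil the exponent of $d_x$. For this reason all estimates on blocks are proved in a stronger form, by means of exponential martingales with bounded jumps. Such estimates can be combined with the degree estimate at the price of a constant factor per vertex.

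Section \ref{s:prelim} collects the tools: notation in Subsection \ref{ss:not}, the blocks in Subsection \ref{ss:blocks}, and the martingale estimates in Subsection \ref{ss:rare}. Section \ref{s:proofs} has three levels. Subsection \ref{ss:lev1} treats simultaneous failures of blocks, Subsection \ref{ss:lev2} gives the exponential bound, and Subsection \ref{ss:lev3} brings in the degrees. Theorem \ref{thm:main} and Corollary \ref{cor:main} are deduced in Subsection \ref{ss:end}. Some routine facts on martingales are checked in the appendix.

\section{Preliminary results and tools}\label{s:prelim}

\subsection{Notation and definitions}\label{ss:not}

Throughout, $G$ is a finite, simple and connected graph with $n\ge2$ vertices, and $\lambda>\lambda_c(\Z)$ is fixed. We will use that $\lambda>1$, which follows from the classical bound $\lambda_c(\Z)\ge1$ \cite{Lig85}. A subgraph and its vertex set are denoted by the same letter.

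We build the process from independent Poisson processes on $[0,\infty)$: a process $D^y$ of \textit{recovery marks}, with rate 1, for each vertex $y$, and a process $D^{(x,y)}$ of \textit{transmission marks}, with rate $\lambda$, for each ordered pair of neighbors. We say that $D^y$ and $D^{(x,y)}$ \textit{act on} $y$. A generic one of these processes is denoted by $D^a$, and its rate by $\lambda_a$. We discard the null event on which two marks are simultaneous or a mark falls at an integer time.

An \textit{infection path} moves forward in time, avoids recovery marks, and may jump from $x$ to $y$ at the marks of $D^{(x,y)}$. It is \textit{inside} a subgraph $F$ if it uses only vertices and edges of $F$. A vertex $y$ is infected at time $t$ if an infection path leads to $(y,t)$ from an initially infected vertex. Unless stated otherwise, $(\xi_t)$ is the right-continuous process on the whole of $G$, with an arbitrary deterministic initial configuration.

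The proof involves one large integer $L$, which depends only on $\lambda$. All inequalities involving $L$ are claimed for $L$ large enough, uniformly in $G$ and $\xi_0$. We set
$$W=L^{22},\qquad I_k=[kW,(k+1)W),\quad k=0,1,\ldots$$
Each $I_k$ consists of $W$ \textit{unit intervals} $[u,u+1)$, $u\in\Z$. For $S\subseteq V$, let $\ell_k(S)$ be the Lebesgue measure of the set of times in $I_k$ at which $S$ contains an infected vertex. We write $\ell_k(x)$ for $\ell_k(\{x\})$.

\subsection{Some known estimates and a decomposition of trees}\label{ss:blocks}

The following lemma contains all that we use from \cite{SV}.

\begin{lemma}[{\cite[Subsection 2.2]{SV}; see also \cite{MMVY}}]\label{lem:known}
For every graph $G$ and $t\ge0$,
\begin{equation}\label{eq:geom}
\P[\tau_G\le t]\le t/\E[\tau_G].
\end{equation}
Moreover, there is $c_0\in(0,1)$ such that, for all $m\ge1$:
\begin{itemize}
\item[(i)] with probability at least $c_0$, an infection path inside the segment $\{0,\ldots,m\}$ leads from $(0,0)$ to $(m,t)$ for some $t\le m/c_0$;
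\item[(ii)] if $F$ is a segment or a star with $m$ edges, then $\E[\tau_F]\ge e^{c_0m}$, and hence $\P[\tau_F\le t]\le te^{-c_0m}$.
\end{itemize}
\end{lemma}

Next comes the upper bound. Versions of this argument appear in \cite{BNNS} and \cite{KSV}.

\begin{lemma}\label{lem:upper}
We have $\E[\tau_G]\le(2+2\lambda)^n\prod_xd_x$.
\end{lemma}
\begin{proof}
For each $x$, consider the event that the first mark of $D^x\cup\bigcup_{y\sim x}D^{(x,y)}$ comes before time 1 and is a recovery mark. Its probability is at least $(1-e^{-1})/(1+\lambda d_x)\ge1/((2+2\lambda)d_x)$. These events are independent, and if they all occur then no infection path leads from time 0 to time 1. Repeating this in successive unit intervals bounds $\tau_G$ by a geometric random variable with the required mean.
\end{proof}

Fix a rooted spanning tree $T$ of $G$. The \textit{top} of a subtree $B$ is its vertex closest to the root, and $B^\circ$ is the set of its other vertices. Thus $x\in B^\circ$ if and only if $B$ contains the edge from $x$ to its parent. A \textit{reservoir} of $B$ is either
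\begin{itemize}
\item a star in $B$ formed by a vertex $o$ and $L$ of its children, or
\item a segment with $L$ vertices, all in $B^\circ$, one of whose endpoints is called $o$.
\end{itemize}
In both cases $o$ is the \textit{base} of the reservoir.

\begin{lemma}\label{lem:blocks}
If $n\ge2L^L$, there are subtrees $B_1,\ldots,B_J$ of $T$, with $n/L^L\le J\le2n$, such that:
\begin{itemize}
\item[(i)] each $B_i$ has at most $L^L$ vertices, has diameter at most $4L$, and has a reservoir;
\item[(ii)] $B_i$ and $B_{i+1}$ have a common vertex, for each $i<J$;
\item[(iii)] each edge of $T$ belongs to one or two of the $B_i$; equivalently, each vertex other than the root belongs to one or two of the $B_i^\circ$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a subtree \textit{small} if it has no reservoir. A small subtree has height at most $L-1$, and its vertices have at most $L-1$ children in it. It therefore has diameter at most $2L-2$ and at most $\sum_{j<L}(L-1)^j\le L^{L-1}$ vertices. In particular, $T$ is not small.

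The depth-first walk around $T$ has $2n-2$ steps and crosses each edge twice. Divide its steps into consecutive stretches, ending each stretch as soon as the subtree it spans is not small. If an unfinished stretch remains at the end, append it to the previous one. Let $B_i$ be the subtree spanned by the $i$-th stretch. Then (ii), (iii) and $J\le2n$ are clear. Each $B_i$ is a connected union of one edge and at most two small subtrees, and a reservoir remains a reservoir when the subtree is enlarged. This gives (i). Finally, $J\ge n/L^L$ because the $B_i$ cover $T$.
\end{proof}

We call the $B_i$ \textit{blocks}, and we fix in each of them a reservoir $F_i$ with base $o_i$. Note that a vertex may be the top of any number of blocks.

\subsection{Rare events and local estimates}\label{ss:rare}

A \textit{tilt} is a family $\theta=(\theta^a_t)$ of bounded predictable processes, one for each Poisson process $D^a$, that vanish after some deterministic time. It is \textit{supported} in $\Lambda\subseteq V\times[0,\infty)$ if $\theta^a_t=0$ whenever $D^a$ acts on a vertex $y$ with $(y,t)\notin\Lambda$. Define $M^\theta$ by
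\begin{equation}\label{eq:M}
\log M^\theta=\sum_a\Big(\sum_{t\in D^a}\theta^a_t-\lambda_a\int_0^\infty\big(e^{\theta^a_t}-1\big)\,dt\Big).
\end{equation}
This is the final value of the usual exponential martingale \cite[Chapter VI]{Bre}, so $\E[M^\theta]=1$.

\begin{definition}
An event $H$ is \emph{$\alpha$-rare on $\Lambda$} if there is a tilt $\theta$, supported in $\Lambda$ and with $|\theta|\le L$, such that $M^\theta\ge1/\alpha$ almost surely on $H$. We omit $\Lambda$ when it plays no role.
\end{definition}

By Markov's inequality, an $\alpha$-rare event has probability at most $\alpha$. The idea of measuring an event by the martingales that become large on it goes back to Ville; see \cite{ShV}. The restriction $|\theta|\le L$ will matter only in Subsection \ref{ss:lev3}. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:calc}
In (i) and (ii), the index $j$ ranges over a finite set.
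\begin{itemize}
\item[(i)] If each $H_j$ is $\alpha_j$-rare on $\Lambda$, then $\bigcup_jH_j$ is $(\sum_j\alpha_j)$-rare on $\Lambda$.
\item[(ii)] Let $\theta_j$ be supported in $\Lambda_j$, and let $w_j\ge0$ satisfy $\sum_jw_j\one_{\Lambda_j}\le1$. Then
$$\log M^{\sum_jw_j\theta_j}\ge\sum_jw_j\log M^{\theta_j}.$$
In particular, if each $H_j$ is $\alpha_j$-rare on $\Lambda_j$ and no point lies in more than $q$ of the $\Lambda_j$, then $\bigcap_jH_j$ is $(\prod_j\alpha_j^{1/q})$-rare.
\item[(iii)] Let $f>0$ be a function of the states of the vertices of $S$, which changes by a factor of at most 2 when one state is changed. If $\sigma\le\sigma'$ are bounded stopping times, there is a tilt $\theta$, supported in $S\times(\sigma,\sigma']$ and with $|\theta|\le L$, such that
$$\log M^\theta=\log\frac{f(\xi_{\sigma'})}{f(\xi_\sigma)}-\int_\sigma^{\sigma'}\frac{\cL f}{f}(\xi_t)\,dt.$$
\item[(iv)] Let $\Phi$ be a random variable with values in $[1,e^L]$, determined by the marks acting on $S$ during a deterministic bounded interval $I$. Then $\Phi/\E[\Phi]=M^\theta$ for a tilt $\theta$ supported in $S\times I$ and with $|\theta|\le L$.
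\end{itemize}
\end{lemma}

We will need estimates for three kinds of events:
\begin{align*}
\Flicker_k(x)&=\{x\text{ is infected at some time in each unit interval of }I_k,\ \ell_k(x)<L^{12}\},\\
\Loss_k(x,y)&=\{\ell_k(x)\ge L^4,\ \ell_k(y)<\ell_k(x)/L^2\},\\
\Drain_k(x)&=\{\ell_k(x)\ge L^4,\ \ell_{k+1}(x)<W/L^2\}.
\end{align*}
They all refer to the process on the whole graph $G$. Let $c_1=c_0/100$.

\begin{lemma}\label{lem:edge}
(i) The event $\Flicker_k(x)$ is $e^{-L^2}$-rare on $\{x\}\times I_k$.\\
(ii) If $S$ is a non-empty set of neighbors of $y$, then $\bigcap_{x\in S}\Loss_k(x,y)$ is $e^{-|S|L^2}$-rare on $\{y\}\times I_k$.
\end{lemma}
\begin{proof}
(i) Let $R$ be the number of times $x$ turns from infected to healthy during $I_k$. The times in $I_k$ at which $x$ is infected form at most $R+1$ intervals, so they meet at most $\ell_k(x)+2(R+1)$ unit intervals. Hence $R\ge W/3$ on $\Flicker_k(x)$. On this event, the tilt $\theta^x_t=(\log2)\,\xi_{t-}(x)\one_{I_k}(t)$ gives $\log M^\theta=R\log2-\ell_k(x)\ge L^2$.

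(ii) For $f(\xi)=2^{-\xi(y)}$ we have, since $\lambda>1$,
$$\frac{\cL f}{f}=\xi(y)-\frac\lambda2(1-\xi(y))\sum_{x\sim y}\xi(x)\le\xi(y)-\frac12\sum_{x\in S}(\xi(x)-\xi(y)).$$
Lemma \ref{lem:calc} (iii) thus provides a tilt supported in $\{y\}\times I_k$ with
\begin{equation}\label{eq:edge}
\log M^\theta\ge-1-\ell_k(y)+\frac12\sum_{x\in S}\big(\ell_k(x)-\ell_k(y)\big).
\end{equation}
The right-hand side is at least $\sum_{x\in S}(\frac12\ell_k(x)-\frac32\ell_k(y)-1)$. On the event under consideration, each term of this sum is at least $L^2$.
\end{proof}

\begin{lemma}\label{lem:segment}
Let $F$ be a segment in $T$ with endpoints $x$ and $y$.\\
(i) If $F$ has at most $4L$ edges, then $\Loss_k(x,y)$ is $e^{-L^2}$-rare on $F\times I_k$.\\
(ii) If $F$ has $L$ vertices, then $\Drain_k(x)$ is $e^{-c_1L}$-rare on $F\times(I_k\cup I_{k+1})$.
\end{lemma}
\begin{proof}
In both cases $F$ has at most $4L$ edges. Given $S\subseteq F$ and $z\in F$, we make successive attempts, each of duration $s_0=4L/c_0+1$, to carry the infection from $S$ to $z$. Let $\sigma_1$ be the first time $t\ge kW$ at which $S$ contains an infected vertex, and let $\sigma_{j+1}$ be the first such time $t\ge\sigma_j+s_0$. Let $\nu$ be the number of $j$ with $\sigma_j+s_0<(k+1)W$. The corresponding $\nu$ intervals $[\sigma_j,\sigma_j+s_0)$, together with the last $s_0$ time units of $I_k$, cover all times counted by $\ell_k(S)$. So $\nu\ge\ell_k(S)/s_0-1$.

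For $j\le\nu$, let $v$ be the first vertex of $S$, in a fixed order, that is infected at time $\sigma_j$. Let $s$ be the first time at which $z$ is reached by an infection path inside $F$ from $(v,\sigma_j)$. Attempt $j$ is \textit{successful} if $s\le\sigma_j+s_0-1$ and $D^z\cap(s,s+1]=\varnothing$. Given the past at time $\sigma_j$, this has probability at least $p=c_0/e$, by Lemma \ref{lem:known} (i) and the strong Markov property. The number $\nu^+$ of successful attempts satisfies $\nu^+\le\ell_k(z)$.

For each $v\in S$, apply Lemma \ref{lem:calc} (iv) to $\Phi=2-\one\{\text{success}\}$, for an attempt started at $(v,0)$. Since $\E[\Phi]\le2-p$, we have $\log(\Phi/\E[\Phi])\ge p/2-\one\{\text{success}\}$. During attempt $j$, use the tilt that corresponds to its starting vertex, shifted in time by $\sigma_j$. This defines a tilt supported in $F\times I_k$ with $\log M^\theta\ge p\nu/2-\nu^+$. On the event
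$$H_k(S,z)=\{\ell_k(S)\ge L^4,\ \nu^+<\ell_k(S)/L^2\}$$
we get $\log M^\theta\ge L^4\big(\frac p{2s_0}-\frac1{L^2}\big)-1\ge L^2$. Therefore $H_k(S,z)$ is $e^{-L^2}$-rare on $F\times I_k$. As $\Loss_k(x,y)\subseteq H_k(\{x\},y)$, this proves (i).

For (ii), let $H$ be the event that no infection path inside $F$ leads from time $kW$ to time $(k+2)W$. By Lemma \ref{lem:known} (ii), $\P[H]\le2We^{-c_0(L-1)}\le e^{-c_0L/2}$. Applying Lemma \ref{lem:calc} (iv) to $\Phi=\one_{H^c}+e^{c_0L/2}\one_H$, we see that $H$ is $2e^{-c_0L/2}$-rare on $F\times(I_k\cup I_{k+1})$. By Lemma \ref{lem:calc} (i), it is now enough to check that
$$\Drain_k(x)\subseteq H\cup H_k(\{x\},y)\cup H_{k+1}(F,x).$$
Suppose that $\ell_k(x)\ge L^4$ and that none of these three events occurs. A successful attempt gives an infection path inside $F$ that carries the infection from $x$ to $y$ during $I_k$. Since it crosses the whole segment, it meets the path provided by $H^c$, which carries the infection from then on. Thus $\ell_{k+1}(F)=W$. As $H_{k+1}(F,x)$ does not occur, $\ell_{k+1}(x)\ge W/L^2$.
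\end{proof}

Exponential functions of the number of infected leaves are a standard tool on stars; see for instance \cite{HD}. We use one in the next proof.

\begin{lemma}\label{lem:star}
Suppose that $o$ has $m\ge L$ children in $T$, and let $F$ be the star formed by $o$ and all of them. Then $\Drain_k(o)$ is $e^{-c_1m}$-rare on $F\times(I_k\cup I_{k+1})$.
\end{lemma}
\begin{proof}
Let $Z$ be the number of infected children of $o$, and let $f=2^{-\xi(o)}(4/5)^Z$. Infections along edges outside $F$ can only decrease $f$, so
$$\frac{\cL f}f\le\frac Z4+\xi(o)\Big(1-\frac{m-Z}5\Big)-(1-\xi(o))\frac Z2.$$
The right-hand side is always at most $m$, and it is at most $-\xi(o)\,m/20$ when $Z\le m/4$. We cover $\Drain_k(o)$ by three cases.

\textit{Case 1: $Z_t\le m/4$ for all $t\in I_k$.} Apply Lemma \ref{lem:calc} (iii) to $f$ on $I_k$. Since $e^{-m}\le f\le1$, we get $\log M^\theta\ge-m+m\ell_k(o)/20\ge m$.

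\textit{Case 2: $Z_t>m/8$ for all $t\in I_{k+1}$.} Use \eqref{eq:edge} on $I_{k+1}$, with $y=o$ and $S$ the set of its children. We get $\log M^\theta\ge-1+mW/16-(1+m/2)W/L^2\ge m$.

\textit{Case 3: neither of the above.} Let $\sigma$ be the first time $t\ge kW$ with $Z_t>m/4$, and $\sigma'$ the first time $t\ge\sigma$ with $Z_t\le m/8$, both truncated at $(k+2)W$. In the present case the truncation has no effect. Put $b=(4/5)^{m/16}$ and $g=f+b^3$. In every configuration $\cL g=\cL f\le mb^4$, so $\cL g/g\le mb$. Also, $g(\xi_\sigma)\le2b^3$ and $g(\xi_{\sigma'})\ge b^2/2$. Lemma \ref{lem:calc} (iii) applied to $g$ gives
$$\log M^\theta\ge\frac m{16}\log\frac54-\log4-2Wmb\ge\frac m{80}.$$

By Lemma \ref{lem:calc} (i), $\Drain_k(o)$ is $3e^{-m/80}$-rare on $F\times(I_k\cup I_{k+1})$, and $3e^{-m/80}\le e^{-c_1m}$.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

Until Subsection \ref{ss:end} we assume that $n\ge2L^L$, so that there are $J\ge2$ blocks.

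\subsection{Level 1: a joint bound on defects}\label{ss:lev1}

A \textit{site} is a pair $(i,k)\in\{1,\ldots,J\}\times\{0,1,\ldots\}$; it lies in column $i$ and row $k$. We say that $(i,k)$ is
\begin{itemize}
\item \textit{full} if $\ell_k(x)\ge L^{12}$ for all $x\in B_i$;
\item \textit{active} if $\ell_k(x)\ge L^{12}$ for some $x\in B_i$, or if some $x\in B_i^\circ$ is infected at some time in each unit interval of $I_k$;
\item a \textit{defect} if it is active and $(i,k+1)$ is not full.
\end{itemize}
By Lemma \ref{lem:blocks} (ii),
\begin{equation}\label{eq:spread}
\text{a full site is active, and so are its neighbors in the same row.}
\end{equation}

\begin{proposition}\label{prop:defects}
Let $\varepsilon>0$. If $L$ is large enough, depending only on $\lambda$ and $\varepsilon$, then for every finite set $\Delta$ of sites, the event that all sites of $\Delta$ are defects is $\varepsilon^{|\Delta|}$-rare.
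\end{proposition}
\begin{proof}
A \textit{link} of $B_i$ is an ordered pair of distinct vertices of $B_i$ that are either adjacent in $T$, or joined by a segment of $T$ contained in $B_i^\circ$. One can go from any vertex of $B_i$ to any other through at most four links: follow the segment between them and, if it visits the top, use its edges at the top as separate links. The \textit{failures} of the site $(i,k)$ are the following events:
\begin{itemize}
\item $\Flicker_k(x)$, for $x\in B_i^\circ$;
\item $\Loss_{k'}(x,y)$, for a link $(x,y)$ of $B_i$ and $k'\in\{k,k+1\}$;
\item $\Drain_k(o_i)$.
\end{itemize}
We assign the \textit{cost} $c_1L/2$ to the last one. The others, of which there are at most $3L^{2L}$, are assigned the cost $L^2/4$.

Suppose that $(i,k)$ is active and that none of its failures occurs. As there is no flicker, $\ell_k(x)\ge L^{12}$ for some $x\in B_i$. Following at most four links from $x$, we get $\ell_k(o_i)\ge L^4$. Hence $\ell_{k+1}(o_i)\ge W/L^2=L^{20}$. Following at most four links from $o_i$, we get $\ell_{k+1}(y)\ge L^{12}$ for all $y\in B_i$. This shows that a failure occurs at every defect.

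Now choose one failure for each site of $\Delta$, and let $z$ be their total cost. We claim that their intersection is $e^{-z/9}$-rare. To see this, we sort the chosen failures into three families.

\textit{Losses along edges.} Group the failures $\Loss_{k'}(x,y)$ with $x,y$ adjacent in $T$ according to $(y,k')$. By Lemma \ref{lem:blocks} (iii), one such event is chosen by at most four sites. A group coming from $j$ sites therefore involves at least $j/4$ different vertices $x$. By Lemma \ref{lem:edge} (ii), its intersection is $e^{-jL^2/4}$-rare on $\{y\}\times I_{k'}$. These supports are disjoint.

\textit{Drains of stars.} Group the failures $\Drain_k(o_i)$ for which $F_i$ is a star according to $(o_i,k)$. If the group of $(o,k)$ comes from $j$ sites, then $j$ blocks each contain $L$ edges from $o$ to its children. So $o$ has at least $\max\{L,jL/2\}$ children. By Lemma \ref{lem:star}, $\Drain_k(o)$ is $e^{-jc_1L/2}$-rare. A vertex can belong only to its own star and to that of its parent, so each space-time point lies in at most four of these supports.

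\textit{All other failures.} By Lemmas \ref{lem:edge} (i) and \ref{lem:segment}, such a failure of $(i,k)$, with cost $z'$, is $e^{-z'}$-rare on $B_i^\circ\times(I_k\cup I_{k+1})$. By Lemma \ref{lem:blocks} (iii), each space-time point lies in at most four of these supports.

The claim follows from Lemma \ref{lem:calc} (ii) with $q=9$. Summing over the choices by Lemma \ref{lem:calc} (i), we find that the event in the statement is $\alpha^{|\Delta|}$-rare, where
$$\alpha=3L^{2L}e^{-L^2/36}+e^{-c_1L/18}.$$
This tends to zero as $L\to\infty$.
\end{proof}

From here on, $\varepsilon$ is defined by $16\,\varepsilon^{1/8}=e^{-20}$. We fix $L$ so that all the preceding statements hold and $We^{-c_0(L-1)}\le1/20$.

\subsection{Level 2: an exponential lower bound}\label{ss:lev2}

We view the sites as the vertices of a grid, and call its unit squares \textit{cells}. A \textit{contour} is a finite non-empty set of cells that is connected through common sides. Its corners and sides are those of its cells. We say that a contour $\cC$
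\begin{itemize}
\item is \textit{bad} if at least $|\cC|/8$ of its corners are defects;
\item is \textit{anchored at} $i_0$ if it has a corner in column $i_0$ and a corner in row 0;
\item is a \textit{cut} if, for every $i$, there are $k<k'$ such that $(i,k)$ is full, $(i,k')$ is inactive, and $(i,k),(i,k+1),\ldots,(i,k')$ are all corners of $\cC$.
\end{itemize}
Let $\mathfrak C_t$ be the deterministic set of contours that have corners in all columns, and whose cells all have their lower side in a row $k\le t$.

\begin{lemma}\label{lem:contour}
If $(i_0,1)$ is full and $\xi_t=\underline0$, then there is a bad contour that is either anchored at $i_0$, or is a cut belonging to $\mathfrak C_t$.
\end{lemma}
\begin{proof}
Call a cell \textit{pure} if its corners are all full or all inactive, and \textit{mixed} otherwise. All sites in rows $k\ge t$ are inactive, so mixed cells have their lower side in a row $k\le t$. We will choose the contour among the connected components of the set of mixed cells. Let $\chi$ be the indicator function of the set of full sites.

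\textit{Choice of the component.} Given a component $\cC$ and neighboring sites $v,w$, set $\omega(v,w)=\chi(w)-\chi(v)$ if $\{v,w\}$ is a side of $\cC$, and $\omega(v,w)=0$ otherwise. The sum of $\omega$ around any cell is zero. Indeed, it telescopes for a cell of $\cC$, the function $\chi$ is constant on a pure cell, and a cell of another component has no side in common with $\cC$. Hence $\omega$ is the gradient of an integer-valued function $\chi_\cC$, which we take to vanish in all high rows.

An edge along which $\chi$ changes is a side of exactly one component, so $\chi=\sum_\cC\chi_\cC$. We can therefore fix $\cC$ with $\chi_\cC(i_0,1)\ge1$. The difference $\chi_\cC-\chi$ is constant on the corners of $\cC$. Also, $\chi_\cC$ is constant along any path stopped at its first visit to these corners. So the values of $\chi_\cC$ lie in a set of two consecutive integers. They include 0 and a positive integer, and thus $\chi_\cC$ takes values in $\{0,1\}$.

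\textit{The contour $\cC$ is bad.} Call a vertical side of $\cC$ a \textit{birth} if $\chi$ increases along it in the upward direction, and a \textit{death} if $\chi$ decreases. In column $i$, the number of deaths minus the number of births is $\chi_\cC(i,0)\ge0$. The lower endpoint of a death is a defect. So, if $m$ corners of $\cC$ are defects, there are at most $m$ births.

Consider a cell of $\cC$ with no defect among its corners and no birth among its sides. If one of its lower corners is active, then the corner above it is full, and so the lower corner is itself full. By \eqref{eq:spread} the other lower corner is active, and the same reasoning shows that all four corners are full, which is impossible. Hence both lower corners are inactive. The upper corners are then not full, and one of them is active because the cell is mixed. This corner is not a defect, so the site above it is full. It follows that the cell just above belongs to $\cC$ and has a birth among its sides.

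Each defect is a corner of at most four cells. Each birth is a side of at most two cells, and at most two cells lie just below those. Thus $|\cC|\le8m$.

\textit{The contour $\cC$ is anchored or a cut.} Since $\chi_\cC(i_0,1)=1$, it has a side in column $i_0$. If $\chi_\cC(i,0)=0$ for some $i$, then $\chi_\cC$ changes along the path $(i_0,1),(i_0,0),\ldots,(i,0)$. In this case $\cC$ has a corner in row 0, and is anchored at $i_0$.

Otherwise $\chi_\cC(i,0)=1$ for all $i$. Fix $i$, and a vertical strip of cells bordering column $i$. The cells of $\cC$ in this strip form maximal stacks. Every birth or death in column $i$ is a side of one of these cells, because all cells containing it are mixed. Therefore $1=\chi_\cC(i,0)$ is the sum over the stacks of $\chi(i,k)-\chi(i,k')$, where $k$ and $k'$ are the lowest and highest rows met by the stack. For some stack, then, $(i,k)$ is full and $(i,k')$ is not. The cell above this stack is pure, so $(i,k')$ is inactive. Hence $\cC$ is a cut, and it belongs to $\mathfrak C_t$.
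\end{proof}

A contour with $s$ cells can be explored by a walk of $2(s-1)$ steps, so at most $16^s$ such contours contain a given cell. It follows that, among contours with $s$ cells,
\begin{equation}\label{eq:count}
\text{at most }2s\,16^s\text{ are anchored at }i_0,\quad\text{and at most }(t+1)16^s\text{ belong to }\mathfrak C_t.
\end{equation}
Moreover, a fixed contour $\cC$ has at most $16^{|\cC|}$ sets of corners. By Proposition \ref{prop:defects}, Lemma \ref{lem:calc} (i) and the choice of $\varepsilon$,
\begin{equation}\label{eq:bad}
\text{the event }\{\cC\text{ is bad}\}\text{ is }e^{-20|\cC|}\text{-rare}.
\end{equation}

\begin{proposition}\label{prop:exp}
If all vertices of some block are infected at time 0, then for all $t\ge0$,
\begin{equation}\label{eq:exp}
\P[\xi_t=\underline0]\le\frac15+\sum_{\cC\in\mathfrak C_t}\P[\cC\text{ is a bad cut}]\le\frac15+(t+1)\,e^{-n/L^L}.
\end{equation}
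\end{proposition}
\begin{proof}
Let $B_{i_0}$ be this block. By Lemma \ref{lem:known} (ii) and the choice of $L$, with probability at least $19/20$ the reservoir $F_{i_0}$ contains an infected vertex at all times in $I_0$. One of its vertices $x$ then has $\ell_0(x)\ge W/(L+1)\ge L^{12}$, so $(i_0,0)$ is active. This site is a defect with probability at most $\varepsilon<1/20$. Hence $(i_0,1)$ is full with probability at least $9/10$.

By \eqref{eq:count} and \eqref{eq:bad}, a bad contour anchored at $i_0$ exists with probability at most $\sum_{s\ge1}2s\,16^se^{-20s}<1/10$. The first inequality now follows from Lemma \ref{lem:contour}. Contours in $\mathfrak C_t$ have at least $J-1$ cells, so the sum in \eqref{eq:exp} is at most
$$(t+1)\sum_{s\ge J-1}16^se^{-20s}\le(t+1)e^{-J}\le(t+1)e^{-n/L^L}.\qedhere$$
\end{proof}

\subsection{Level 3: the product of the degrees}\label{ss:lev3}

Given $A\subseteq V$ and non-negative integers $\mathbf u=(u_x)_{x\in A}$, let $\cD(\mathbf u)$ be the event that every $x\in A$ is infected at some time in $[u_x,u_x+1)$ and at no time in $[u_x+1,u_x+2)$.

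\begin{proposition}\label{prop:deg}
There is a constant $C_1$, depending only on $L$, such that for all $A$, all $\mathbf u$ and every $\alpha$-rare event $H$,
$$\P[\cD(\mathbf u)\cap H]\le\sqrt\alpha\;C_1^{\,n}\prod_{x\in A}\frac1{d_x}.$$
\end{proposition}
\begin{proof}
Write $\cD=\cD(\mathbf u)$ and $\delta=1/2000$, and choose $j_0$ with $\sum_{j\ge j_0}(j+1)2^{-j}\le\delta$. Removing vertices from $A$ only enlarges $\cD$. So, at the price of a factor $2^{j_0}$ in $C_1$, we may assume that $d_x\ge2^{j_0}$ for all $x\in A$.

For each integer $u$, let $A_u=\{x\in A:u_x=u\}$, and let $\bar A_u$ consist of the vertices of $A_u$ and their neighbors in $G$. Define
$$X_u=\int_u^{u+1}\big|\{(x,y):x\in A_u,\ y\sim x,\ \xi_t(x)\ne\xi_t(y)\}\big|\,dt.$$
Let $Y_u$ be the number of vertices of $\bar A_u$ that are infected at time $u$, plus the number of times a vertex of $\bar A_u$ turns from healthy to infected during $[u,u+1]$.

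\medskip
\noindent\textit{Step 1: there is a tilt $\theta$, with $|\theta|\le L$, such that}
\begin{equation}\label{eq:step1}
\log M^\theta\ge\frac12\log\frac1\alpha+\delta\sum_u(X_u+Y_u)\qquad\text{on }\cD\cap H.
\end{equation}
Fix $u$ with $A_u\ne\varnothing$. Let $Z_t$ be the number of infected vertices of $\bar A_u$ at time $t$, and let $R_u=\int_{u+1}^{u+2}Z_t\,dt$. We define three tilts supported in $V\times[u,u+2)$.

The first tilt equals $-\log2$ on $D^{(x,y)}$ when $t\in[u,u+1)$, $y\in\bar A_u$, $\xi_{t-}(x)=1$ and $\xi_{t-}(y)=0$. It is zero otherwise. An edge is counted at most twice in the integrand of $X_u$, and if it is counted then its healthy endpoint is in $\bar A_u$. So, for this tilt,
\begin{equation}\label{eq:t1}
\log M\ge X_u/4-Y_u.
\end{equation}

The second tilt equals $\beta(t)\xi_{t-}(y)$ on $D^y$ for $y\in\bar A_u$, where
$$\beta(t)=e^{2(t-u-1)}\ \text{ on }[u,u+1],\qquad\beta(t)=u+2-t\ \text{ on }[u+1,u+2].$$
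Write $\sum^-$ and $\sum^+$ for sums over the times in $[u,u+2]$ at which $Z$ decreases and increases, respectively. Following the variation of $\beta(t)Z_t$ and using $\beta(u+2)=0$, we find
$$\textstyle\sum^-\beta(t)=\beta(u)Z_u+\sum^+\beta(t)+\int_u^{u+2}\beta'(t)Z_t\,dt.$$
Since $0\le\beta\le1$, we have $e^\beta-1\le2\beta$. Thus $\beta'-(e^\beta-1)$ is non-negative on $(u,u+1)$ and at least $-3$ on $(u+1,u+2)$. Also $\beta\ge e^{-2}>1/8$ on $[u,u+1]$. So, for this tilt,
\begin{equation}\label{eq:t2}
\textstyle\log M=\sum^-\beta(t)-\int_u^{u+2}(e^{\beta(t)}-1)Z_t\,dt\ge Y_u/8-3R_u.
\end{equation}

The third tilt equals $-\log2$ on $D^{(x,y)}$ when $t\in[u+1,u+2)$, $y\in A_u$, $\xi_{t-}(x)=1$ and $\xi_{t-}(y)=0$. On $\cD$, the set $A_u$ is healthy throughout this interval. Hence no such mark occurs, and each infected vertex of $\bar A_u$ has a healthy neighbor in $A_u$. So, for this tilt,
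\begin{equation}\label{eq:t3}
\log M\ge R_u/2\qquad\text{on }\cD.
\end{equation}

The right-hand sides of \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3}, multiplied by 1, 16 and 96, add up to $X_u/4+Y_u$. For each $u$, give the three tilts the weights $1/452$, $16/452$ and $96/452$, whose sum is $1/4$. Give the weight $1/2$ to a tilt showing that $H$ is $\alpha$-rare. Each time belongs to at most two of the intervals $[u,u+2)$, so Lemma \ref{lem:calc} (ii) applies and yields \eqref{eq:step1}.

\medskip
\noindent\textit{Step 2: a large tilt on the recoveries.} For $x\in A_u$ and $y\sim x$, let
$$Q(x,y)=\{x'\in A_u:x'\sim y,\ \lfloor\log_2d_{x'}\rfloor=\lfloor\log_2d_x\rfloor\}.$$
For fixed $u$ and $y$, these sets partition the neighbors of $y$ in $A_u$ into \textit{classes}. Let $\psi(x,y,\xi)$ be equal to 1 if $\xi(y)=0$, and to the proportion of healthy vertices in $Q(x,y)$ if $\xi(y)=1$. In both cases, the sum of $\psi(x,y,\xi)$ over the infected vertices $x$ of a class is at most the number of vertices of the class whose state differs from that of $y$. Therefore
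\begin{equation}\label{eq:psi}
\int_u^{u+1}\sum_{x\in A_u}\xi_t(x)\sum_{y\sim x}\psi(x,y,\xi_t)\,dt\le X_u.
\end{equation}
Let $\eta=\delta e^{-L}$. Define a tilt $\phi$ on the processes $D^x$, $x\in A$, by
$$\phi^x_t=\log\Big(1+\eta\,\xi_{t-}(x)\sum_{y\sim x}\psi(x,y,\xi_{t-})\Big)\quad\text{for }t\in[u_x,u_x+1),$$
and $\phi=0$ elsewhere. It is non-negative and bounded, although not necessarily by $L$.

On $\cD$, each $x\in A$ has a last time $r_x\in(u_x,u_x+1)$ at which it turns from infected to healthy, and it then stays healthy until time $u_x+2$. By \eqref{eq:M}, the bound $|\theta|\le L$ and \eqref{eq:psi},
\begin{equation}\label{eq:step2}
\begin{split}
\log M^{\theta+\phi}-\log M^\theta&=\sum_{x\in A}\Big(\sum_{t\in D^x}\phi^x_t-\int_0^\infty e^{\theta^x_t}\big(e^{\phi^x_t}-1\big)\,dt\Big)\\
&\ge\sum_{x\in A}\phi^x_{r_x}-\delta\sum_uX_u\qquad\text{on }\cD.
\end{split}
\end{equation}

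\medskip
\noindent\textit{Step 3: the gain at the times $r_x$.} We work on $\cD$, and write $\psi_{xy}=\psi(x,y,\xi_{r_x-})$. Since $\eta\le1$ and the logarithm is concave,
\begin{equation}\label{eq:jensen}
\phi^x_{r_x}\ge\log\Big(\eta\sum_{y\sim x}\Big(\psi_{xy}+\frac1{d_x}\Big)\Big)\ge\log(\eta d_x)+\sum_{y\sim x}g_{xy},\qquad g_{xy}:=\frac1{d_x}\log\Big(\psi_{xy}+\frac1{d_x}\Big).
\end{equation}
We add up the $g_{xy}$ class by class. (The ranking that follows is reminiscent of the entropy proof of Br\'egman's inequality \cite{Rad}.) Fix $u$, $y$ and a class $Q$ with $m$ elements, whose degrees lie in $[2^j,2^{j+1})$. List its elements as $x_1,\ldots,x_m$, in increasing order of $r_x$. Just before time $r_{x_i}$, the vertices $x_1,\ldots,x_{i-1}$ are healthy, so $\psi_{x_iy}\ge(i-1)/m$. It follows that
$$\sum_{i=2}^mg_{x_iy}\ge-2^{-j}\log\frac{m^m}{m!}\ge-2^{-j}m\ge-\sum_{x\in Q}\frac2{d_x}.$$
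Summed over all $u$, $y$ and $Q$, the right-hand side equals $-2|A|$.

It remains to bound $g_{x_1y}$. This term is non-negative if $y$ is healthy throughout $[u,u+1]$, and in any case it is at least $-(j+1)2^{-j}$. For given $u$ and $y$ there is at most one class for each $j\ge j_0$. Moreover, at most $Y_u$ vertices $y\in\bar A_u$ are infected at some time in $[u,u+1]$. By the choice of $j_0$, the terms $g_{x_1y}$ therefore add up to at least $-\delta\sum_uY_u$. Returning to \eqref{eq:jensen}, we obtain
\begin{equation}\label{eq:step3}
\sum_{x\in A}\phi^x_{r_x}\ge\sum_{x\in A}\log d_x-\Big(2+\log\frac1\eta\Big)n-\delta\sum_uY_u.
\end{equation}

Adding \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} gives
$$M^{\theta+\phi}\ge\alpha^{-1/2}\,(\eta e^{-2})^n\prod_{x\in A}d_x\qquad\text{on }\cD\cap H.$$
Since $\E[M^{\theta+\phi}]=1$, Markov's inequality finishes the proof.
\end{proof}

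\begin{proposition}\label{prop:prod}
There is a constant $C_2\ge1$, depending only on $\lambda$, with the following property. If all vertices of some block are infected at time 0, then for all $t\ge0$,
$$\P[\xi_t=\underline0]\le\frac15+(t+1)\,C_2^{\,n}\prod_{x\in V}\frac1{d_x}.$$
\end{proposition}
\begin{proof}
Let $A$ be the set of all vertices other than the root. For each $x\in A$, fix $i(x)$ with $x\in B_{i(x)}^\circ$. Fix $\cC\in\mathfrak C_t$ with $s$ cells. Call $\mathbf u=(u_x)_{x\in A}$ \textit{compatible} with $\cC$ if each $u_x$ belongs to some $I_k$ such that $(i(x),k)$ is a corner of $\cC$.

If $\cC$ is a cut, then $\cD(\mathbf u)$ occurs for some compatible $\mathbf u$. Indeed, let $x\in A$, and take $k<k'$ as in the definition of a cut, for the column $i(x)$. Since $(i(x),k)$ is full, $x$ is infected at some time in $I_k$. Since $(i(x),k')$ is inactive, $x$ is healthy throughout some unit interval $[u',u'+1)$ of $I_{k'}$. We may then let $u_x$ be the largest integer $u<u'$ such that $x$ is infected at some time in $[u,u+1)$.

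Let $N=L^L$, and let $\gamma_i\ge1$ be the number of corners of $\cC$ in column $i$, so that $\sum_i\gamma_i\le4s$. Using $\gamma^N\le N!\,e^\gamma$ and $J\le2n$, we see that the number of compatible $\mathbf u$ is at most
$$W^n\prod_{i=1}^J\gamma_i^N\le W^n(N!)^{2n}e^{4s}.$$
We now apply Proposition \ref{prop:deg} with $H=\{\cC\text{ is bad}\}$, which is $e^{-20s}$-rare by \eqref{eq:bad}. The degree of the root is at most $2^n$, so
$$\P[\cC\text{ is a bad cut}]\le e^{-6s}\,C_2^{\,n}\prod_{x\in V}\frac1{d_x},\qquad C_2=2W(N!)^2C_1.$$
The result follows from the first inequality in \eqref{eq:exp}, from \eqref{eq:count}, and from $\sum_{s\ge1}16^se^{-6s}<1$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{ss:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound in \eqref{eq:main2} is Lemma \ref{lem:upper}. For the other statements, let
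$$t^*=\frac18\max\Big\{e^{n/L^L},\ C_2^{-n}\prod_{x}d_x\Big\},$$
and suppose first that $n\ge6L^L$. Then $t^*\ge1$, and Propositions \ref{prop:exp} and \ref{prop:prod} give
$$\P\big[\xi^{B_i}_{t^*}=\underline0\big]\le\frac15+\frac14<\frac12\qquad\text{for all }i.$$
By monotonicity in the initial configuration, $\E[\tau_G]\ge t^*/2$. If $c\le1/(2L^L)$ and $C\ge1+\log C_2$, then $t^*/2\ge t_G$. This proves the lower bounds in \eqref{eq:main1} and \eqref{eq:main2}.

Next, let $x\in A$ and let $B_i$ be a block containing $x$. There are finitely many trees with at most $L^L$ vertices. So the probability that the process started from $x$ infects all of $B_i$ at time 1 is at least some $q=q(\lambda)>0$. By the Markov property, $\P[\xi^A_{1+t^*}\ne\underline0]\ge q/2$, which gives \eqref{eq:main3} if $c\le q/2$.

Finally, only finitely many graphs have $2\le n<6L^L$. For each of them $\E[\tau_G]\ge3/2$, since at least two vertices must recover, and survival up to any fixed time has positive probability. These graphs are thus covered by decreasing $c$ and increasing $C$.
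\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\Sigma=\sum_x\log d_x$, so that
$$\max\{\Sigma,\,n\log2\}\le\sum_x\log(1+d_x)\le\Sigma+n.$$
By Theorem \ref{thm:main}, $\log\E[\tau_G]\le\Sigma+Cn$ and
$$\Sigma+n\le\log\E[\tau_G]+(C+1)n\le\Big(1+\frac{C+1}c\Big)\log\E[\tau_G].$$
This proves the first statement. By \eqref{eq:geom} and Markov's inequality, $|\log\tau_G-\log\E[\tau_G]|\le n$ with probability at least $1-2e^{-n}$. On this event $|\log\tau_G-\Sigma|\le(C+1)n$, by \eqref{eq:main2}. The second statement follows, since $\Sigma/n\to\infty$ forces $n\to\infty$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{lem:calc}}

Let $N^a$ be the counting process of $D^a$, and define $M^\theta_t$ by restricting \eqref{eq:M} to $[0,t]$. This process is the unique solution of
\begin{equation}\label{eq:sde}
dM_t=M_{t-}\sum_a\big(e^{\theta^a_t}-1\big)(dN^a_t-\lambda_a\,dt),\qquad M_0=1.
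\end{equation}

\noindent(i) Define $\theta$ by
$$e^{\theta^a_t}=\frac{\sum_j\alpha_jM^{\theta_j}_{t-}\exp\{(\theta_j)^a_t\}}{\sum_j\alpha_jM^{\theta_j}_{t-}},$$
where $\theta_j$ is a tilt showing that $H_j$ is $\alpha_j$-rare on $\Lambda$. Then $\theta$ is predictable, supported in $\Lambda$ and bounded by $L$. The process $\sum_j\alpha_jM^{\theta_j}_t/\sum_j\alpha_j$ solves \eqref{eq:sde}, so it equals $M^\theta_t$. On each $H_j$, its final value is at least $1/\sum_j\alpha_j$.

\medskip
\noindent(ii) The sums over marks in \eqref{eq:M} are linear in $\theta$. The function $h(s)=e^s-1$ is convex and $h(0)=0$. Hence $h(\sum_jw_js_j)\le\sum_jw_jh(s_j)$ whenever the weights of the non-zero $s_j$ add up to at most 1. Applying this for each $a$ and $t$ gives the inequality. For the second statement, take $w_j=1/q$, and note that the resulting tilt is still bounded by $L$.

\medskip
\noindent(iii) Let $\xi^{[a]}$ be the configuration that a mark of $D^a$ produces from $\xi$, and set
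$$\theta^a_t=\one_{(\sigma,\sigma']}(t)\,\log\frac{f\big((\xi_{t-})^{[a]}\big)}{f(\xi_{t-})}.$$
This is bounded by $\log2$, and vanishes unless $D^a$ acts on a vertex of $S$. The sum over all marks in \eqref{eq:M} telescopes, and $\sum_a\lambda_a(e^{\theta^a_t}-1)=(\cL f/f)(\xi_{t-})$ for $t\in(\sigma,\sigma']$.

\medskip
\noindent(iv) Let $\Phi_t$ be the right-continuous version of the conditional expectation of $\Phi$ given the marks acting on $S$ during $I\cap[0,t]$. The martingale representation theorem for point processes \cite[Chapter III]{Bre} states that a right-continuous martingale in the filtration of finitely many independent Poisson processes is a constant plus a sum of integrals of predictable processes against the compensated counting processes. Thus
$$d\Phi_t=\sum_aK^a_t\,(dN^a_t-\lambda_a\,dt),$$
with $K$ predictable and supported in $S\times I$. At a mark $t\in D^a$ we have $\Phi_{t-}+K^a_t=\Phi_t\in[1,e^L]$. So the predictable set of times at which $\Phi_{t-}+K^a_t\notin[1,e^L]$ almost surely contains no mark of $D^a$. It therefore has zero Lebesgue measure almost surely, and we may set $K^a=0$ on it. Then $\theta^a_t=\log(1+K^a_t/\Phi_{t-})$ is bounded by $L$, and $\Phi_t/\E[\Phi]$ solves \eqref{eq:sde}. \qed

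\end{document}
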